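\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Mop}{\mathcal M}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[TOPOLOGY OF SUBLEVEL SETS OF TRANSLATORS]
{SUBLEVEL SETS OF ARBITRARILY COMPLICATED TOPOLOGY\\
FOR TRANSLATORS OF POWERS OF THE MEAN CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation \(\dv(Du/W)=W^{-\alpha}\), \(W=\sqrt{1+|Du|^2}\), describes
translating graphs of the flow by \(H^{1/\alpha}\), and graphs of constant
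mean curvature when \(\alpha=0\). We show that for small \(\alpha\)
convexity of the domain does not control the topology of the sublevel
sets of the zero-Dirichlet solution. On smooth uniformly convex domains
in \(\R^n\), \(n\geq4\), they can have arbitrarily many components, and
every finite simplicial complex in \(\R^{n-3}\) is a retract of one of
them. The solutions are classical for \(\alpha>0\) and variational for
\(\alpha=0\). In the opposite direction, \(\sqrt{-u}\) is concave in every
dimension when \(3\leq\alpha\leq4\). The examples come from a thin-slab
reduction and a second-order analysis of an almost vertical part of the
graph.
\end{abstract}

\maketitle

\section{Introduction}

Translating solitons model slowly forming singularities of curvature
flows. Translators with zero boundary values play two further roles:
they approximate complete translators \cite{Wang2011}, and they form the
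elliptic regularization by which weak flows are constructed
\cite{Schulze}. For complete solutions the convexity question is now
well understood in the entire case. Entire translating graphs of mean
curvature flow over \(\R^n\) are convex for \(n\leq7\) \cite{ChowZhu} and
need not be convex for \(n\geq8\) \cite{DDW}. This paper concerns the
bounded problem.

Let \(\Om\subset\R^n\) be a bounded \(C^\infty\) uniformly convex domain,
and put \(W_u=\sqrt{1+|Du|^2}\). For \(\alpha\geq0\) we study
\begin{equation}\label{eq:problem}
 \dv\Bigl(\frac{Du}{W_u}\Bigr)=W_u^{-\alpha}\quad\text{in }\Om,
 \qquad u=0\quad\text{on }\partial\Om .
\end{equation}
If \(\alpha>0\), the graph translates under the flow with speed
\(H^{1/\alpha}\), and there is a unique solution
\(u\in C^\infty(\overline\Om)\); see \cite{Schulze,JianJu} and
Proposition~\ref{prop:basic}. Mean curvature flow is the case
\(\alpha=1\). Small exponents appear in Schulze's proof of isoperimetric
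inequalities \cite{Schulze}.

For \(\alpha=0\) we have the constant mean curvature equation. Its
variational theory \cite{Giaquinta,Giusti} requires that, for some \(c_0>0\),
\begin{equation}\label{eq:cheeger}
 \int_\Om|w|\leq(1-c_0)\int_\Om|Dw|
 \qquad\text{for all }w\in W^{1,1}_0(\Om).
\end{equation}
Under this condition the functional
\[
 J_\Om(w)=\int_\Om\sqrt{1+|Dw|^2}+\int_{\partial\Om}|w|-\int_\Om w
\]
has a minimizer \(v\in BV(\Om)\). It is bounded, smooth in \(\Om\), and
unique. For \(\alpha=0\), ``the solution'' of \eqref{eq:problem} means
\(u=-v\). It solves the equation in \(\Om\) and equals the classical
solution whenever one exists, but it need not attain the boundary values.

Wang asked whether \(\log(-u)\) is concave when \(\alpha=1\)
\cite[p.~1189]{Wang2011}. He showed that sublevel sets can be nonconvex
when \(\alpha=0\) \cite{Wang2014}. Li, Liu, Ma, and Qiu recently did the
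same for \(\alpha=1\), and so answered his question negatively
\cite{LLMQ}. For semilinear counterexamples see \cite{HNS,Zhang}.

These results leave open whether the topological consequences of
convexity survive. Are the sublevel sets connected, and is there only one
local minimum? For constant mean curvature graphs over convex planar
domains the critical point is unique, by Sakaguchi \cite{Sakaguchi}; see
also \cite{McCuan}. Cabr\'e and Chanillo proved the same for semistable
solutions of planar semilinear equations \cite{CC}. In higher dimensions,
Deng, Liu, and Tian obtained uniqueness for mean curvature equations on
convex domains of revolution \cite{DLT}. Stable semilinear solutions
with several maxima on convex domains appear in the recent preprint
\cite{BlowUp}. We know of no earlier example of this kind for
\eqref{eq:problem}, an equation with no zeroth-order term and no
nonlinearity to choose. Our main result is that, for small \(\alpha\), a
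sublevel set can follow an arbitrary compact set.

\begin{theorem}\label{thm:main}
For every \(d\geq1\) there is \(\alpha_d>0\) with the following property.
Let \(0\leq\alpha\leq\alpha_d\) and \(n\geq d+3\). Let \(Z\subset\R^d\) be
nonempty and compact, and let \(U\) be a bounded open neighborhood of
\(Z\). Then there are a bounded \(C^\infty\) uniformly convex domain
\(\Om\subset\R^3\times\R^d\times\R^{n-d-3}\), which satisfies
\eqref{eq:cheeger} if \(\alpha=0\), and numbers \(M>0\), \(c<0\), such that
the solution of \eqref{eq:problem} satisfies
\begin{equation}\label{eq:main}
 \{0\}\times MZ\times\{0\}\subset\{u<c\}
 \subset\R^3\times MU\times\R^{n-d-3}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold within the class of bounded \(C^\infty\) uniformly
convex domains.
\begin{enumerate}
\item If \(n\geq4\), \(0\leq\alpha\leq\alpha_1\), and \(k\geq1\), then for some
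\(\Om\subset\R^n\) the solution has \(k\) local minima which lie in
different components of one sublevel set.
\item If \(n\geq4\) and \(0\leq\alpha\leq\alpha_{n-3}\), then every finite
simplicial complex in \(\R^{n-3}\) is a retract of a sublevel set for some
\(\Om\subset\R^n\). In particular the Betti numbers \(b_0,\dots,b_{n-4}\) of a
sublevel set can all be arbitrarily large.
\item If \(0\leq\alpha\leq\alpha_1\), there are \(\omega_\pm\subset\R^3\) such
that \(\max|u|\) is smaller for \(\frac12(\omega_++\omega_-)\) than for each
of \(\omega_+\) and \(\omega_-\). Thus the depth satisfies no
Brunn--Minkowski inequality.
\end{enumerate}
\end{corollary}

Some restriction on \(\alpha\) is necessary. In another range of exponents
the square-root concavity of the torsion function
\cite{Makar,Kennington} persists, and the analogue of Wang's question has
a positive answer.

\begin{theorem}\label{thm:positive}
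Let \(3\leq\alpha\leq4\) and \(n\geq2\). For every bounded \(C^\infty\)
uniformly convex \(\Om\subset\R^n\), the function \(\sqrt{-u}\), and hence
\(\log(-u)\), is concave.
\end{theorem}

The constants \(\alpha_d\) are small, and we do not estimate them. Our
method does not decide whether sublevel sets are connected when
\(\alpha=1\), when \(n=3\), or when \(\alpha=0\) and the boundary values are
attained classically.

The proof of Theorem~\ref{thm:main} stretches the domain in slow
variables, as in \cite{Wang2014,LLMQ}. What is needed is a
Minkowski-concave family of cross-sections along which the depth has an
interior minimum. We find it among thin three-dimensional slabs of
half-width slightly above \(1\). On these, \eqref{eq:problem} reduces to a
planar equation of prescribed mean curvature \(h\), where \(h\) may be any
positive concave function. We choose \(h\) so that the planar solution has
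a tall, almost vertical part over the unit circle, which we call a cliff.
When the support function of the planar domain is perturbed by \(X\), the
height of the cliff is governed to second order by the form
\begin{equation}\label{eq:form}
 q(X)=\int_{S^1}\psi\,\bigl(X^2-3X'^2\bigr)\dd\theta .
\end{equation}
Concavity of \(h\) puts no restriction on the positive weight \(\psi\). If
\(\psi\) is very small on several arcs, then \(q\) has many positive
directions.

Section~\ref{sec:slab} contains the thin-slab reduction, and
Section~\ref{sec:cliff} treats the planar model. In
Section~\ref{sec:domain} we build the convex domain and compare its
solution with those of its cross-sections. Section~\ref{sec:topology}
proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and
Section~\ref{sec:positive} proves Theorem~\ref{thm:positive}.

\section{The thin-slab reduction and the calibration}\label{sec:slab}

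Here we collect the basic properties of the Dirichlet solution and then
derive the planar equation. The letters \(c,C\) denote positive constants
whose values may vary.

\subsection{The operator and the Dirichlet solution}

We work with \(v=-u\) and write
\[
 \Mop v=-\dv(Dv/W_v),
\]
so that the equation reads \(\Mop v=W_v^{-\alpha}\). Neither this equation
nor \(\Mop v=h(x)\) contains \(v\) undifferentiated, so both obey the
comparison principle \cite[Theorem~10.1]{GT}.

A \emph{smooth body} is a bounded \(C^\infty\) uniformly convex domain. A
set or function in \(\R^2\), or on \(S^1\), is \emph{symmetric} if it is
invariant under the symmetries of the square \([-1,1]^2\). In
\(\R^3=\R^2_x\times\R_y\) we also require invariance under \(y\mapsto-y\).

\begin{proposition}\label{prop:basic}
Let \(\Om\subset\R^n\), \(n\geq2\), be a smooth body.
\begin{enumerate}
\item For \(\alpha>0\) there is a unique
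\(v_\alpha=v_\alpha^\Om\in C^\infty(\overline\Om)\) with
\(\Mop v_\alpha=W_{v_\alpha}^{-\alpha}\) and zero boundary values. It is
positive in \(\Om\), has nonzero gradient on \(\partial\Om\), and depends
smoothly on \(\Om\).
\item If \eqref{eq:cheeger} holds, then for \(\alpha>0\) and bounded
\(w\in BV(\Om)\),
\begin{equation}\label{eq:almost-min}
 \int_\Om W_{v_\alpha}\leq\frac{|\Om|}{c_0},\qquad
 J_\Om(v_\alpha)\leq J_\Om(w)+\alpha\|w\|_\infty\frac{|\Om|}{c_0}.
\end{equation}
As \(\alpha\downarrow0\), \(v_\alpha\) increases almost everywhere to the
unique minimizer \(v_0\) of \(J_\Om\).
\item If \(\Om\) is invariant under reflection in a hyperplane, then so is
\(v_\alpha\), \(\alpha\geq0\). Moreover \(v_\alpha\) does not increase along
rays leaving the hyperplane orthogonally.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There is \(R>\operatorname{diam}\Om\) such that each boundary point lies
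on the boundary of a ball \(B_R(x_0)\supset\Om\). Then
\(x_0\notin\overline\Om\). For large \(K\), the cone \(w=K(R-|x-x_0|)\)
satisfies \(\Mop w\geq1/(2R)\geq W_w^{-\alpha}\) in \(\Om\). Together with the
subsolution \(0\), it bounds the height and the boundary gradient of all
solutions of \(\Mop v=\sigma W_v^{-\alpha}\), \(0\leq\sigma\leq1\), with zero
boundary values. The derivatives of \(v\) obey the maximum principle, so
\(|Dv|\leq K\). Existence and smoothness follow from
\cite[Theorem~13.8]{GT} and Schauder theory. The linearized operator has
no zeroth-order term. The strong maximum principle, Hopf's lemma, and the
implicit function theorem give the other assertions.

(2) Write \(v=v_\alpha\), \(W=W_v\), and \(H=W^{-\alpha}\leq1\). Testing the
equation with \(v\) gives \(\int(W-1/W)=\int Hv\leq(1-c_0)\int W\), which
proves the first estimate. Next integrate
\(\sqrt{1+|Dw|^2}\geq(1+Dv\cdot Dw)/W\) by parts:
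\[
 J_\Om(w)+\int(1-H)w\geq\int\frac1W=\int(W-Hv)\geq J_\Om(v).
\]
Since \(0\leq1-H\leq\alpha W\), the second estimate follows.

By comparison, \(v_\alpha\) increases as \(\alpha\) decreases. By
\eqref{eq:almost-min} and lower semicontinuity, the limit minimizes
\(J_\Om\). Minimizers are nonnegative by truncation, and any two differ by
a constant by strict convexity. Adding \(t>0\) to a nonnegative function
raises \(J_\Om\) by \(t(|\partial\Om|-|\Om|)\), which is positive by
\eqref{eq:cheeger}. So the minimizer is unique.

(3) Let the hyperplane be \(\{x_1=0\}\). For \(\alpha>0\) and \(t\geq0\), compare
\(v_\alpha\) on \(\Om\cap\{x_1>t\}\) with its reflection in \(\{x_1=t\}\). The
case \(\alpha=0\) follows from (2).
\end{proof}

For a symmetric smooth body \(\omega\subset\R^3\), which satisfies
\eqref{eq:cheeger} if \(\alpha=0\), we define the \emph{depth}
\[
 m_\alpha(\omega)=v_\alpha^\omega(0)=\max v_\alpha^\omega .
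\]

\subsection{The reduction to the plane}

Let \(P\subset\R^2\) be a symmetric smooth body, and let
\(h\in C^\infty(\overline P)\) be positive and symmetric. Suppose that
\(f\in C^\infty(\overline P)\) solves
\begin{equation}\label{eq:planar}
 \Mop f=h\quad\text{in }P,\qquad f=0\quad\text{on }\partial P .
\end{equation}
For large \(L\) consider the slab
\[
 S_L=S_L(P)=\{(x,y):x\in LP,\ |y|<A(x)\},\qquad
 A(x)=1+\frac{\pi}{4L}\,h(x/L).
\]

\begin{proposition}\label{prop:slab}
For every \(\eta>0\) there is \(L_0\) such that the following holds for
\(L\geq L_0\). If \(\omega\) is a symmetric smooth body with
\((1-L^{-2})S_L\subset\omega\subset S_L\), then \(\omega\) satisfies
\eqref{eq:cheeger}, and
\[
 \bigl|L^{-1}m_\alpha(\omega)-f(0)\bigr|\leq\eta
 \qquad\text{for }0\leq\alpha\leq L^{-3}.
\]
One \(L_0\) serves for all \((P,f)\) in a smooth family with compact
parameter set.
\end{proposition}

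\begin{proof}
The constants below are independent of \(L\), \(\alpha\), \(\omega\), and
uniform in such families. The functions \(f\), \(h\), \(W_f\), and
\(Y=-Df/W_f\) are evaluated at \(x/L\). Note that \(\dv Y=h\) in \(P\).

\medskip
\noindent\emph{Step 1: the calibration.}
Put \(\tau=y/A(x)\) and
\[
 G(\tau)=\int_0^\tau\Bigl(\sqrt{1-t^2}-\frac\pi4\Bigr)\dd t,\qquad
 \Xi=\Bigl(\sqrt{1-\tau^2}\;Y,\ \tau-\frac hL\,G(\tau)\Bigr).
\]
The function \(G\) is odd, concave on \([0,1]\), and zero at \(0\) and \(1\), so
\(0\leq G(\tau)\leq\tau\) on \([0,1]\). Hence \(|\Xi_3|\leq|\tau|\) for large
\(L\), and
\begin{equation}\label{eq:Xi-norm}
 1-|\Xi|^2\geq(1-\tau^2)(1-|Y|^2)=(1-\tau^2)W_f^{-2}.
\end{equation}
We have \(\partial_y\Xi_3=1-h\sqrt{1-\tau^2}/(LA)\) and
\(|D_x\tau|\leq CL^{-2}\). The terms of order \(1/L\) in \(\dv\Xi\) therefore
cancel:
\begin{equation}\label{eq:Xi-div}
 |\dv\Xi-1|\leq CL^{-2}(1-\tau^2)^{-1/2}.
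\end{equation}

Repeat this construction with \((1+\delta)Y\) and \((1+\delta)h\), where
\(\delta>0\) is fixed with \((1+\delta)\max|Y|<1\). On \(S_L\) the new
variable \(\tau\) satisfies \(|\tau|\leq1-c/L\). So the new field has length
at most \(1-c/L\) and divergence \(1+O(L^{-3/2})\) there. Integration by parts
shows that \(\omega\) satisfies \eqref{eq:cheeger} with \(c_0=c/L\).

By Proposition~\ref{prop:basic}(2) we may now assume \(\alpha>0\). Extend
\(v=v_\alpha^\omega\) by zero to \(S_L\). Since \(|\omega|\leq CL^2\), we have
\(\int|Dv|\leq CL^3\). Using \eqref{eq:Xi-div} and
\(v(x,y)\leq\int|v_y|\dd y\), we obtain
\begin{equation}\label{eq:J-lower}
 J_{S_L}(v)\geq\int_{S_L}\bigl(W_v+\Xi\cdot Dv\bigr)-CL .
\end{equation}

\medskip
\noindent\emph{Step 2: a competitor.}
Let \(w=Lf+W_f\sqrt{1-\tau^2}\) on \(S_L\). Then
\[
 |D_xw-Df|\leq CL^{-1}+CL^{-2}(1-\tau^2)^{-1/2},\qquad
 |w_y|\leq W_f|\tau|(1-\tau^2)^{-1/2}.
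\]
Consequently
\begin{gather*}
 \int_{S_L}W_w\leq\pi L^2\int_PW_f+CL,\qquad
 \int_{\partial S_L}w=2L^3\int_Pf+O(L),\\
 \int_{S_L}w=2L^3\int_Pf+\frac\pi2L^2\int_P(hf+W_f)+O(L).
\end{gather*}
By \eqref{eq:planar}, \(\int_P(W_f-hf)=\int_P1/W_f\). Dilating the graph of
\(w\) by the factor \(1-L^{-2}\) changes each of the three integrals by
\(O(L)\). Extended by zero, the dilated function is a competitor on
\(\omega\). Since \(\alpha\leq L^{-3}\), the error in \eqref{eq:almost-min} is
also \(O(L)\). Thus, by \eqref{eq:Xi-norm},
\[
 J_{S_L}(v)\leq\frac\pi2L^2\int_P\frac1{W_f}+CL
 \leq\int_{S_L}\sqrt{1-|\Xi|^2}+CL .
\]
Together with \eqref{eq:J-lower}, this gives
\begin{equation}\label{eq:gap}
 \int_{S_L}\Bigl(W_v+\Xi\cdot Dv-\sqrt{1-|\Xi|^2}\Bigr)\leq CL .
\end{equation}

As a function of \(Dv\), the integrand is strictly convex and has minimum
zero at \(\Pi=-\Xi/\sqrt{1-|\Xi|^2}\). On \(T=LP\times(-\frac12,\frac12)\) we
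have \(|\Xi|\leq1-c\). There the integrand is at least
\(c\min\{|Dv-\Pi|^2,|Dv-\Pi|\}\), the field \(\Pi\) is bounded, and its
\(x\)-component is \(Df+O(1/L)\). Hence \eqref{eq:gap} and the
Cauchy--Schwarz inequality give
\[
 \int_T|D_xv-Df|\leq CL^{3/2},\qquad\int_T|v_y|\leq CL^2 .
\]
Both \(v\) and \(Lf(x/L)\) vanish over \(\partial(LP)\). The Poincar\'e
inequality in \(x\), followed by integration in \(y\), yields
\begin{equation}\label{eq:L1}
 \int_{LP}|v(x,0)-Lf(x/L)|\dd x\leq CL^{5/2}.
\end{equation}

\medskip
\noindent\emph{Step 3: the value at the origin.}
Take \(\delta>0\) so small that \(\delta\max h<1\) and \(B_{2\delta}\subset P\).
Put \(\rho=\delta L\), and assume \(\rho\geq2\). Let \(\bar v\) be the mean of
\(v(\cdot,0)\) over \(B_{\rho/3}\). By \eqref{eq:L1},
\begin{equation}\label{eq:mean}
 |\bar v-Lf(0)|\leq C\delta L+C\delta^{-2}L^{1/2}.
\end{equation}
Let \(x=(a,b)\) with \(a\geq b\geq0\) and \(|x|=\rho\), so that \(a/2\geq\rho/3\).
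Proposition~\ref{prop:basic}(3) gives
\[
 v(a,b,y)\leq v(a,0,0)\leq v(\tfrac a2,\tfrac a2,0)\leq v(x',0)
 \qquad(|x'|\leq\rho/3).
\]
Hence \(v\leq\bar v\) on \(\{|x|=\rho\}\).

Define an even function \(g(y)\) parametrically, for \(|\vartheta|<\pi/2\), by
\[
 \frac{\dd y}{\dd\vartheta}=\frac{\cos\vartheta}{1-\rho^{-1}\cos\vartheta},
 \qquad
 \frac{\dd g}{\dd\vartheta}=\frac{-\sin\vartheta}{1-\rho^{-1}\cos\vartheta},
\]
with \(y=0\) at \(\vartheta=0\) and \(g=0\) at \(\vartheta=\pm\pi/2\). Then
\(0<g\leq2\), and \(g\) is smooth for \(|y|<1+\pi/(4\rho)\). This bound exceeds
\(\max A\). The graph of \(w_1=((\rho+g(y))^2-|x|^2)^{1/2}\) is a hypersurface
of revolution about the \(y\)-axis, with mean curvature
\[
 \Mop w_1=1-\frac{\cos\vartheta}{\rho}+\frac{2\cos\vartheta}{\rho+g}\geq1 .
\]
So \(v\leq\bar v+w_1\) on \(\omega\cap\{|x|<\rho\}\), and therefore
\(\bar v\leq v(0)\leq\bar v+\delta L+2\). By \eqref{eq:mean}, the proposition
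follows on choosing first \(\delta\) small and then \(L\) large.
\end{proof}

\section{The planar model and its cliff}\label{sec:cliff}

The aim of this section is to show that the height in \eqref{eq:planar}
can have an interior minimum along a Minkowski-affine family with any
number of parameters.

\begin{theorem}\label{thm:planar}
Let \(d\geq1\). There are a smooth positive symmetric concave function \(h\)
on a disc \(B_{r_*}\), a number \(\rho>0\), and symmetric smooth bodies
\(P(s)\Subset B_{r_*}\), \(s\in\overline B_\rho\subset\R^d\), with the
following properties. The support function of \(P(s)\) is affine in \(s\),
problem \eqref{eq:planar} has a solution
\(f_s\in C^\infty(\overline{P(s)})\) which is smooth in \(s\), and
\[
 f_s(0)>f_0(0)\qquad\text{for }|s|=\rho .
\]
\end{theorem}

\subsection{The weight and the prescribed curvature}

Choose \(d+1\) smooth symmetric functions on \(S^1\) with disjoint supports,
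each equal to \(1\) on some arc, and let \(\mathcal X\) be their span. Take a
smooth symmetric weight \(\psi\geq0\) which is supported where these
functions are locally equal to \(1\), and whose product with each of them
is not identically zero. Then the form \(q\) in \eqref{eq:form} is positive
definite on \(\mathcal X\). This persists if we add a small constant to
\(\psi\). So we may fix a smooth symmetric \(\psi>0\) with
\[
 \int_{S^1}\psi^2=1,\qquad q>0\ \text{ on }\mathcal X\setminus\{0\}.
\]
Put \(V=\psi''/\psi\) and \(\mathcal H=-\partial_\theta^2+V\). Since \(\psi>0\)
and \(\mathcal H\psi=0\), the eigenvalues of \(\mathcal H\) are
\(0=\lambda_0<\lambda_1\leq\cdots\). Below, \((r,\theta)\) are polar
coordinates, and \(\mu\) is a large parameter.

\begin{lemma}\label{lem:h}
For large \(\mu\) there are \(r_*>1\), a smooth positive symmetric concave
function \(h\) on \(B_{r_*}\), and a smooth field \(Y\) on \(B_{r_*}\) such that
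\(\dv Y=h\), \(|Y|\leq1\), \(\int_{B_1}h=2\pi\), and, near \(r=1\),
\begin{equation}\label{eq:h}
 h=1-(1+\mu^2+V(\theta))(r-1)-(r-1)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let \(r_*=1+\mu^{-2}/2\), and let \(g\) be the right-hand side of \eqref{eq:h}
on the annulus \(1-4\mu^{-2}\leq r\leq r_*\). In the polar orthonormal frame
the Hessian of \(g\) has diagonal entries \(-2\) and \(-\mu^2+O(1)\), and
off-diagonal entry \(O(1)\). So it is negative definite. Also \(g>0\), and
\(g>3\) near the inner circle.

Consider smooth concave nondecreasing functions \(\chi\) with \(\chi(t)=t\)
for \(t\leq3/2\), and with \(\chi\) equal to a constant \(c_\chi\) for \(t\geq3\).
Let \(h=\chi(g)\), extended inward by \(c_\chi\). It is smooth, positive, and
concave, and \(\int_{B_1}h=\pi c_\chi+O(\mu^{-2})\). These \(\chi\) form a convex
set, on which \(c_\chi\) takes values on both sides of \(2\). Hence we can
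arrange \(\int_{B_1}h=2\pi\), and then \(c_\chi=2+O(\mu^{-2})\).

Define \(y(r,\theta)\) by \(ry=1-\int_r^1t\,h(t,\theta)\dd t\). Then
\[
 \dv(ye_r)=h,\qquad r(1-y)=\int_r^1(th-1)\dd t .
\]
We have \(th\geq1\) for \(3/4\leq t\leq1\), and \(th\leq1\) for
\(1\leq t\leq r_*\). Thus \(0\leq y\leq1\) for \(r\geq3/4\). For \(r\leq3/4\),
\[
 y=\frac{c_\chi r}2+\frac{k(\theta)}r,\qquad
 k(\theta)=1-\int_0^1th\dd t=O(\mu^{-2}),\qquad\int_{S^1}k=0 .
\]
So \(ke_r/r\) is the rotated gradient of a periodic function
\(K(\theta)=O(\mu^{-2})\). Replace it by the rotated gradient of
\(\zeta(r)K(\theta)\), where \(\zeta=0\) for \(r\leq1/4\) and \(\zeta=1\) for
\(r\geq1/2\). The resulting field \(Y\) is smooth and has divergence \(h\), and
\(|Y|\leq3/4+O(\mu^{-2})\) for \(r\leq3/4\).
\end{proof}

\subsection{The half-infinite cliff}

The cylinder \(\{r=1\}\times\R\) has mean curvature \(h\). We look for nearby
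surfaces
\begin{equation}\label{eq:surface}
 r=1+\varphi(\theta,t),\qquad t\geq0,
\end{equation}
with the same property, where \(t\) is the height. For small
\(X\in\mathcal X+\R\psi\), let \(P_X\) be the smooth body with support
function \(1+X\). Fix \(\nu\) with
\(\mu<\nu<\min\{2\mu,\sqrt{\mu^2+\lambda_1}\}\), and consider the Banach space
\[
 \mathcal E=\R\,\psi e^{-\mu t}\oplus e^{-\nu t}C^{2,1/2}(S^1\times[0,\infty)).
\]

\begin{lemma}\label{lem:cliff}
Let \(\mu\) be large. For small \(X\) there is \(\varphi_X\in\mathcal E\),
smooth in \(X\), such that \eqref{eq:surface} has mean curvature \(h\) and
boundary \(\partial P_X\times\{0\}\). Moreover
\(\varphi_{\delta\psi}=\delta\psi e^{-\mu t}+O(\delta^2)\) in \(\mathcal E\).
If \(b(X)\) is the coefficient of \(\psi e^{-\mu t}\) in \(\varphi_X\), then
\(D^2b(0)\) is positive definite on \(\mathcal X\).
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: the equation.}
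With \(R=1+\varphi\) and \(N=(R^2(1+R_t^2)+R_\theta^2)^{1/2}\), the mean
curvature of \eqref{eq:surface} is
\begin{align*}
 &\frac1R\Bigl[\frac{R(1+R_t^2)}N-\partial_t\frac{R^2R_t}N
 -\partial_\theta\frac{R_\theta}N\Bigr]\\
 &\qquad=1-\varphi-\varphi_{tt}-\varphi_{\theta\theta}
 +\varphi^2+2\varphi\varphi_{\theta\theta}
 +\tfrac12\varphi_\theta^2-\tfrac12\varphi_t^2+\cdots,
\end{align*}
where the dots stand for terms of order at least three. By \eqref{eq:h}
we must solve
\begin{equation}\label{eq:phi}
 \varphi_{tt}-(\mu^2+\mathcal H)\varphi=\mathcal N(\varphi)
 =2\varphi^2+2\varphi\varphi_{\theta\theta}
 +\tfrac12\varphi_\theta^2-\tfrac12\varphi_t^2+\cdots .
\end{equation}
The point of \(\partial P_X\) with normal angle \(\theta\) has modulus
\(((1+X)^2+X'^2)^{1/2}\) and polar angle \(\theta+\arctan(X'/(1+X))\). So the
boundary value is a smooth function of \(X\) of the form
\begin{equation}\label{eq:phi-data}
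 \varphi(\cdot,0)=X-\tfrac12X'^2+O(|X|^3).
\end{equation}

\medskip
\noindent\emph{Step 2: solvability.}
The map
\(\varphi\mapsto(\varphi_{tt}-(\mu^2+\mathcal H)\varphi,\ \varphi(\cdot,0))\)
is an isomorphism from \(\mathcal E\) onto
\(e^{-\nu t}C^{0,1/2}\times C^{2,1/2}(S^1)\). Indeed, along \(\psi\) the
equation is \(y''-\mu^2y=g\), whose bounded solutions are
\begin{equation}\label{eq:ode}
 y(t)=be^{-\mu t}+\frac1\mu\int_t^\infty\sinh\bigl(\mu(t'-t)\bigr)g(t')\dd t' .
\end{equation}
The value \(y(0)\) determines \(b\). On the orthogonal complement of \(\psi\),
the Dirichlet Green kernel has norm at most
\(C\exp(-\sqrt{\mu^2+\lambda_1}\,|t-t'|)\) on \(L^2(S^1)\). This gives a unique
bounded solution, which is \(O(e^{-\nu t})\) in \(L^2(S^1)\). Local elliptic
estimates improve the bound to \(C^{2,1/2}\).

Since \(\nu<2\mu\), the map \(\mathcal N\) is smooth from a neighborhood of
\(0\in\mathcal E\) into \(e^{-\nu t}C^{0,1/2}\), and it vanishes to second
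order. The implicit function theorem gives
\[
 \varphi_X=\phi+O(|X|^2),\qquad\phi=e^{-\mu t\Lambda}X,\qquad
 \Lambda=(1+\mu^{-2}\mathcal H)^{1/2}.
\]
For \(X=\delta\psi\) we have \(\phi=\delta\psi e^{-\mu t}\).

\medskip
\noindent\emph{Step 3: the second variation.}
By \eqref{eq:ode},
\[
 b(X)=\int_{S^1}\psi\,\varphi_X(\cdot,0)
 -\frac1\mu\int_0^\infty\sinh(\mu t)\int_{S^1}\psi\,\mathcal N(\varphi_X)\dd t .
\]
Use \eqref{eq:phi} and \eqref{eq:phi-data}, and substitute \(\tau=\mu t\). The
quadratic part of \(b\) is
\[
 -\frac12\int_{S^1}\psi X'^2
 +\int_0^\infty\sinh\tau\int_{S^1}\psi
 \Bigl[\frac12\phi_\tau^2-\frac1{\mu^2}
 \bigl(2\phi^2+2\phi\phi_{\theta\theta}+\tfrac12\phi_\theta^2\bigr)\Bigr]\dd\tau .
\]
Fix \(X\) and let \(\mu\to\infty\). Since \(\Lambda\geq1\) commutes with
\(\mathcal H\), we have \(\|\phi\|_{H^2}+\|\phi_\tau\|_{L^2}\leq Ce^{-\tau}\)
uniformly in \(\mu\). Also \(\phi_\tau\to-e^{-\tau}X\) in \(L^2(S^1)\). As
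\(\int_0^\infty e^{-2\tau}\sinh\tau\dd\tau=1/3\), dominated convergence shows
that the quadratic part tends to
\[
 -\frac12\int_{S^1}\psi X'^2+\frac16\int_{S^1}\psi X^2=\frac16\,q(X).
\]
The space \(\mathcal X\) has finite dimension, so the lemma follows.
\end{proof}

\subsection{Closing the cliff}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
\noindent\emph{Step 1: the family.}
Fix \(\mu\) as in Lemmas~\ref{lem:h} and~\ref{lem:cliff}. For small
\(\delta>0\) the following hold at \(X=\delta\psi\).
\begin{itemize}
\item \(D^2b(X)\) is positive definite on \(\mathcal X\).
\item \(b(X)>0\), and \(\varphi_X\) and \(-\partial_t\varphi_X\) are at least
\(c\delta e^{-\mu t}\).
\item The curvature of \(\partial P_X\) exceeds \(h\).
\end{itemize}
For the last point, the curvature is \(1-\delta(1+V)\psi+O(\delta^2)\), while
\(h=1-\delta(1+\mu^2+V)\psi+O(\delta^2)\) on \(\partial P_X\).

Fix such a \(\delta\). Choose linearly independent
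\(X_1,\dots,X_d\in\mathcal X\) in the kernel of \(Db(\delta\psi)\). Let \(P(s)\),
\(\varphi_s\), \(b_s\) correspond to \(X=\delta\psi+\sum s_jX_j\). For small
\(\rho\) the three properties persist when \(|s|\leq\rho\), and \(b_s>b_0\) when
\(|s|=\rho\).

The surface \eqref{eq:surface} is then the graph of a function \(F_s\) on
\(\overline{P(s)}\setminus\overline B_1\). It satisfies \(\Mop F_s=h\), and
\(F_s=0\) on \(\partial P(s)\). As \(r\downarrow1\) we have \(F_s\to\infty\),
\(-DF_s/W_{F_s}\to e_r\), and \(r-1=(1+o(1))\,b_s\psi e^{-\mu F_s}\). Hence
\(F_s-F_0\to\mu^{-1}\log(b_s/b_0)\), uniformly in \(\theta\) and \(s\). Fix
\(r_1>1\) such that \(\overline B_{r_1}\subset P(s)\) for all \(s\) and
\begin{equation}\label{eq:F-gap}
 F_s-F_0\geq c>0\qquad\text{on }\partial B_{r_1},\quad|s|=\rho .
\end{equation}

\medskip
\noindent\emph{Step 2: finite solutions.}
Let \(0<\varepsilon<1\). Lemma~\ref{lem:h} gives
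\(|\int(1-\varepsilon)hw|\leq(1-\varepsilon)\int|Dw|\) for
\(w\in C_c^1(P(s))\). Also the boundary curvature exceeds
\((1-\varepsilon)h\). Under these two conditions the Dirichlet problem for
prescribed mean curvature is classically solvable \cite[\S16.3]{GT}. We
obtain \(f_{s,\varepsilon}\in C^\infty(\overline{P(s)})\), smooth in \(s\),
with \(\Mop f_{s,\varepsilon}=(1-\varepsilon)h\) and zero boundary values. By
comparison, \(0\leq f_{s,\varepsilon}\leq F_s\) outside \(\overline B_1\).

We claim that \(f_{s,\varepsilon}\to F_s\) on \(\partial B_{r_1}\) as
\(\varepsilon\to0\), uniformly in \(\theta\) and \(s\). Drop the indices, and let
\(w=\min\{F-f,1\}\), extended by \(1\) to \(\overline B_1\). This function is
Lipschitz and vanishes on \(\partial P(s)\). The flux of \(-DF/W_F\) through
the unit circle is \(2\pi=\int_{B_1}h\). Testing both equations with \(w\)
therefore gives
\[
 \int_{\{F-f<1\}}\Bigl(\frac{DF}{W_F}-\frac{Df}{W_f}\Bigr)\cdot(DF-Df)
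 =\varepsilon\int_{P(s)}hw\leq C\varepsilon .
\]
The integrand is nonnegative. On \(\{r\geq(1+r_1)/2\}\) the gradient \(DF\)
is bounded, so the integrand is at least \(c\min\{|Dw|^2,|Dw|\}\) there.
Hence \(Dw\), and then \(w\), tends to zero in \(L^1\) on this set. The interior
gradient estimate \cite[\S16.2]{GT} and the bounds \(0\leq f\leq F\) make the
functions \(f\) equicontinuous near \(\partial B_{r_1}\). The claim follows.

By \eqref{eq:F-gap} we can fix \(\varepsilon\) so that
\(f_{s,\varepsilon}-f_{0,\varepsilon}\geq c/2\) on \(\partial B_{r_1}\) for
\(|s|=\rho\). By comparison the same holds in \(B_{r_1}\). This proves the
theorem, with \((1-\varepsilon)h\) in place of \(h\).
\end{proof}

\section{The convex domain and comparison with its cross-sections}
\label{sec:domain}

We now pass from a family of cross-sections to a single domain. A family
\(K(s)\) of bounded open convex sets is \emph{concave} if its support
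function is concave in \(s\). Equivalently, \(\{(\xi,s):\xi\in K(s)\}\) is
convex. If \(P(s)\) is a concave family and \(h\) is concave, then
\(S_L(P(s))\) is a concave family.

\subsection{Smoothing and bending a family}

\begin{lemma}\label{lem:smooth}
Let \(K(s)\subset\R^3\) be a concave family of nonempty symmetric sets,
defined near a closed ball \(\overline B\), and let \(0<\tau<1\). There is a
concave family of symmetric smooth bodies \(\omega(s)\),
\(s\in\overline B\), smooth in \(s\), with
\((1-\tau)K(s)\Subset\omega(s)\Subset K(s)\).
\end{lemma}

\begin{proof}
Mollify the support function of \((1-\tau/2)K(s)\) in \(s\). Average it over
small rotations, with a smooth kernel on \(SO(3)\) which depends only on
the rotation angle. Then add a small positive constant. The result is a
smooth symmetric support function with positive radii of curvature. It
is concave in \(s\) and uniformly close to the original one.
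\end{proof}

The next lemma turns one interior minimum into an arbitrary sign pattern.
A similar use of spare convexity to prescribe maxima occurs in
\cite[Section~4]{BlowUp}.

\begin{lemma}\label{lem:bend}
Let \(m(s,e)\) be smooth on \(\overline B_\rho\times(-e_0,e_0)\), with
\(\partial_em>0\) and \(m(s,0)>m(0,0)\) for \(|s|=\rho\). Let
\(g\in C^\infty(\overline B_2)\). Then there are an affine map
\(s:\overline B_2\to B_\rho\), a smooth concave function
\(e:\overline B_2\to(-e_0,e_0)\), and a value \(m_*\) of \(m\) such that
\(m(s(\sigma),e(\sigma))-m_*\) has the sign of \(g(\sigma)\).
\end{lemma}

\begin{proof}
For small \(\kappa>0\), the function \(m(s,-\kappa|s|^2)\) attains its minimum
\(m_*\) over \(\overline B_\rho\) at an interior point \(s_0\). Near \(s_0\) the
equation \(m(s,e)=m_*\) defines a smooth function \(e_*(s)\). It satisfies
\(e_*(s)\leq-\kappa|s|^2\), with equality at \(s_0\). Hence
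\(D^2e_*\leq-\kappa I\) near \(s_0\). Put \(s(\sigma)=s_0+\rho'\sigma\) and
\(e(\sigma)=e_*(s(\sigma))+\tau g(\sigma)\), choosing first \(\rho'>0\) and then
\(\tau>0\) small.
\end{proof}

\subsection{Stretching and barriers}

\begin{proposition}\label{prop:stretch}
Let \(\omega(\sigma)\subset\R^3\), \(\sigma\in\overline B_1\subset\R^d\), be a
continuous concave family of symmetric smooth bodies. Let \(n\geq d+3\),
and let \(Z\subset U\Subset B_1\) with \(Z\) compact and \(U\) open. Let
\(0\leq\alpha\leq\beta\), \(\beta>0\), \(m>0\), and \(\lambda>1\). If \(\alpha=0\),
assume that each \(\lambda^2\omega(\sigma)\) satisfies \eqref{eq:cheeger}.
Suppose that
\begin{equation}\label{eq:hyp}
 m_\beta(\lambda^{-2}\omega(\sigma))>m\quad(\sigma\in Z),\qquad
 m_\alpha(\lambda^2\omega(\sigma))<m\quad(\sigma\in\overline B_1\setminus U).
\end{equation}
Then there are \(M>0\) and a smooth body \(\Om\subset\R^n\), satisfying
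\eqref{eq:cheeger} if \(\alpha=0\), such that \eqref{eq:main} holds with
\(c=-m\). The body contains \(\{0\}\times M\overline U\times\{0\}\) and is
invariant under sign changes of the coordinates in \(\R^3\) and
\(\R^{n-d-3}\).
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: the domain.}
Choose \(0<\rho<\operatorname{dist}(U,\partial B_1)\) such that
\(\omega(\sigma')\subset\lambda^{1/2}\omega(\sigma)\) whenever
\(|\sigma-\sigma'|\leq2\rho\). The set
\[
 \mathcal C=\{(\xi,\sigma,\zeta):|\sigma|<1,\ |\zeta|<1,\ \xi\in\omega(\sigma)\}
\]
is open and convex. The union over \(\sigma_*\in\overline U\) of the
closures of
\[
 \lambda^{-1}\omega(\sigma_*)\times\{|\sigma-\sigma_*|^2+|\zeta|^2<\rho^2\}
\]
is a compact subset of \(\mathcal C\). Smoothing as in
Lemma~\ref{lem:smooth}, choose a smooth body \(\Om_1\subset\mathcal C\) which
contains this compact set and has the required reflection symmetries. Put
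\[
 \Om=\{(\xi,M\sigma,M\zeta):(\xi,\sigma,\zeta)\in\Om_1\}.
\]
If \(\alpha=0\), then scaling gives
\(\int|w|\leq\lambda^{-2}\int|D_\xi w|\) on every slice. Hence \(\Om\) satisfies
\eqref{eq:cheeger}.

Let \(v=v_\gamma^\Om\), where \(\gamma\in[\alpha,\beta]\) and \(\gamma>0\). We
regard \(v\) as a function of \((\xi,\sigma,\zeta)\in\Om_1\). Each derivative
in \(\sigma\) or \(\zeta\) then carries a factor \(1/M\). So a strict sub- or
supersolution \(w(\xi)\), smooth on a compact set, remains one for large \(M\)
when a quadratic polynomial in \((\sigma,\zeta)\) with bounded coefficients
is added. We shall use finitely many functions \(w\), and \(M\) will not
depend on \(\gamma\).

\medskip
\noindent\emph{Step 2: the lower barrier.}
For \(\sigma_*\in Z\) let
\(w(\xi)=\lambda\,v_\beta^{\lambda^{-2}\omega(\sigma_*)}(\xi/\lambda)\) on
\(\lambda^{-1}\omega(\sigma_*)\). Then
\(\Mop w=\lambda^{-1}W_w^{-\beta}<W_w^{-\beta}\). For
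\(|\sigma_1-\sigma_*|\leq\rho/2\), consider
\[
 w(\xi)-4\rho^{-2}w(0)\bigl(|\sigma-\sigma_1|^2+|\zeta|^2\bigr)
 \quad\text{on }\lambda^{-1}\omega(\sigma_*)\times
 \{|\sigma-\sigma_1|^2+|\zeta|^2<\rho^2/4\}.
\]
This function is nonpositive on the boundary. For large \(M\) it is a
subsolution for the exponent \(\beta\), hence for \(\gamma\). Thus
\(v(0,\sigma_1,0)\geq w(0)>m\). Finitely many points \(\sigma_*\) suffice to
reach every \(\sigma_1\in Z\).

\medskip
\noindent\emph{Step 3: the upper barrier.}
For \(\sigma_*\in\overline B_1\) let
\(w(\xi)=\lambda^{-1}v_\alpha^{\lambda^2\omega(\sigma_*)}(\lambda\xi)\). It is
smooth and nonnegative on the closure of \(\lambda^{1/2}\omega(\sigma_*)\),
also when \(\alpha=0\). Moreover \(\Mop w=\lambda W_w^{-\alpha}>W_w^{-\alpha}\).
Choose finitely many \(\sigma_*\) so that each \(\sigma_1\in\overline B_1\) is
within distance \(\rho\) of one of them, which lies outside \(U\) if
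\(\sigma_1\) does. Let \(m_1\) bound the corresponding functions \(w\), and put
\(t=(\max v-m_1-1)_+\). Comparison on \(\Om_1\cap\{|\sigma-\sigma_1|<\rho\}\)
gives, for large \(M\),
\[
 v\leq w(\xi)+t+(m_1+1)\rho^{-2}|\sigma-\sigma_1|^2 .
\]
Taking \(\sigma=\sigma_1\), we find \(\max v\leq m_1+t\), which forces \(t=0\). By
\eqref{eq:hyp}, it follows that \(v<m\) wherever \(\sigma\notin U\).

If \(\alpha>0\), take \(\gamma=\alpha\). If \(\alpha=0\), let \(\gamma\downarrow0\)
and use Proposition~\ref{prop:basic}(2). In both cases \(v_\alpha>m\) on
\(\{0\}\times Z\times\{0\}\), and \(v_\alpha\leq m\) wherever \(\sigma\notin U\).
\end{proof}

\section{Sublevel sets with prescribed topology}\label{sec:topology}

It remains to combine the three preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a dilation we may assume \(U\Subset B_1\). Fix
\(g\in C^\infty(\overline B_2)\) with \(g>0\) on \(Z\) and \(g<0\) outside \(U\). Let
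\(h\), \(P(s)\), \(f_s\), \(\rho\) be given by Theorem~\ref{thm:planar}. The affine
family \(P(s)\) extends to a neighborhood of \(\overline B_\rho\).

\medskip
\noindent\emph{Step 1: the choice of \(\alpha_d\).}
Choose \(\eta>0\) with \(2\eta<\min_{|s|=\rho}f_s(0)-f_0(0)\), and then \(L\) as in
Proposition~\ref{prop:slab}. Put \(\alpha_d=L^{-3}\). This number depends
only on \(d\). Lemma~\ref{lem:smooth}, applied to \(S_L(P(s))\) with
\(\tau=L^{-2}\), gives a smooth concave family \(\omega(s)\). By
Proposition~\ref{prop:slab},
\begin{equation}\label{eq:depth-min}
 m_\alpha(\omega(s))>m_\alpha(\omega(0))
 \qquad\text{for }|s|=\rho,\quad0\leq\alpha\leq\alpha_d .
\end{equation}

\medskip
\noindent\emph{Step 2: the case \(0<\alpha\leq\alpha_d\).}
For small \(|e|\), let \(\omega(s,e)\) be the smooth body obtained by adding
\(e\) to the support function of \(\omega(s)\). The function
\(m(s,e)=m_\alpha(\omega(s,e))\) is smooth. The derivative of the solution
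with respect to \(e\) solves the linearized equation with boundary values
\(|Dv_\alpha|>0\), so \(\partial_em>0\). By \eqref{eq:depth-min},
Lemma~\ref{lem:bend} applies.

The family \(\omega(s(\sigma),e(\sigma))\) is concave. Its depth is greater
than \(m_*\) on \(Z\) and less than \(m_*\) on \(\overline B_1\setminus U\). By
continuity and compactness, \eqref{eq:hyp} holds with \(\beta=\alpha\),
\(m=m_*\), and \(\lambda\) close to \(1\). Proposition~\ref{prop:stretch} gives
the domain.

\medskip
\noindent\emph{Step 3: the case \(\alpha=0\).}
The variational solution is not known to depend smoothly on the domain,
so we bend the planar family instead. Let \(P(s,e)\) be obtained by adding
\(e\) to the support function of \(P(s)\). For small \(|e|\), the implicit
function theorem gives solutions \(f_{s,e}\) of \eqref{eq:planar}, and
\(\partial_ef_{s,e}(0)>0\) as before. Lemma~\ref{lem:bend} gives a concave
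family \(\widetilde P(\sigma)\), \(|\sigma|\leq2\), with solutions
\(\tilde f_\sigma\), and numbers \(m_*,\eta'>0\) such that
\[
 \tilde f_\sigma(0)\geq m_*+2\eta'\quad\text{on }Z,\qquad
 \tilde f_\sigma(0)\leq m_*-2\eta'\quad\text{on }\overline B_1\setminus U .
\]

Choose \(L'\) by Proposition~\ref{prop:slab} for this family and \(\eta'\).
Apply Lemma~\ref{lem:smooth} to \(S_{L'}(\widetilde P(\sigma))\) on
\(\overline B_1\), with \(\tau=L'^{-2}\), and call the result
\(\tilde\omega(\sigma)\). For \(\lambda\) close to \(1\), the bodies
\(\lambda^{\pm2}\tilde\omega(\sigma)\) still satisfy the inclusions in
Proposition~\ref{prop:slab}. Hence they satisfy \eqref{eq:cheeger}, and
\eqref{eq:hyp} holds with \(\alpha=0\), \(\beta=L'^{-3}\), and \(m=L'm_*\).
Proposition~\ref{prop:stretch} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), let \(d=1\). Let \(U\) be a union of \(k\) intervals \(U_i\) with
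disjoint closures, and let \(Z\) consist of their midpoints. By
Proposition~\ref{prop:basic}(3), \(u(\xi,\sigma,\zeta)\geq u(0,\sigma,0)\). By
\eqref{eq:main}, the minimum of \(u(0,\cdot,0)\) over \(M\overline U_i\) is less
than \(c\) and is attained in \(MU_i\). These \(k\) points are local minima of
\(u\), and they lie in different components of \(\{u<c\}\).

For (2), let \(Z\) be the complex and \(U\) a neighborhood which retracts onto
it. By \eqref{eq:main}, projection to \(MU\) followed by this retraction
retracts \(\{u<c\}\) onto a copy of \(Z\). The homology of \(Z\) then injects
into that of \(\{u<c\}\). For the Betti numbers, take a disjoint union of
many polyhedral spheres of dimensions \(0,\dots,n-4\).

For (3), let \(d=1\) and \(\omega_\pm=\omega(\pm\rho)\) in
\eqref{eq:depth-min}. Concavity of the family gives
\(\frac12(\omega_++\omega_-)\subset\omega(0)\). The depth is monotone under
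inclusion, by comparison and Proposition~\ref{prop:basic}(2).
\end{proof}

\section{Square-root concavity for \texorpdfstring{\(3\leq\alpha\leq4\)}{exponents between 3 and 4}}
\label{sec:positive}

We finish with the positive result. We use the convex envelope method of
Alvarez, Lasry, and Lions \cite{ALL}; the point is to write the equation
in a form to which it applies.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
\noindent\emph{Step 1: the equation for the square root.}
Let \(v=-u\), \(z=\sqrt v\), and \(p=Dz\). Multiplied by \(zW_v^3\), the equation
becomes \(\mathcal F_p(z,-D^2z)=\Gamma_p(z)\), where
\begin{align*}
 \mathcal F_p(z,A)&=2z^2\tr A+8z^4\tr\bigl((|p|^2I-p\otimes p)A\bigr),\\
 \Gamma_p(z)&=2|p|^2z+z\,(1+4|p|^2z^2)^{(3-\alpha)/2}.
\end{align*}
Fix \(p\), and put \(a=\alpha-3\in[0,1]\) and \(k=4|p|^2\). Then, for \(z>0\),
\[
 \Gamma_p''(z)=-akz\,\bigl(3+(1-a)kz^2\bigr)(1+kz^2)^{-2-a/2}\leq0 .
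\]
The function \(\mathcal F_p\) is nondecreasing in \(A\). For positive definite
\(R\) we have
\[
 z^2\,\xi\cdot R^{-1}\xi=\sup_y\,(2z\,\xi\cdot y-y\cdot Ry),
\]
which is convex in \((z,R)\) and nondecreasing in \(z>0\). It stays convex when
\(z\) is replaced by \(z^2\). Hence \(\mathcal F_p(z,R^{-1})\) is convex in
\((z,R)\).

\medskip
\noindent\emph{Step 2: the concave envelope.}
Let \(z^*\) be the concave envelope of \(z\) on \(\overline\Om\). It is upper
semicontinuous and vanishes on \(\partial\Om\). For large \(K\) and \(C\), and
small \(\eta>0\), the function \(v_\eta=v+\eta(C-e^{Kx_1})\geq v\) is a strict
supersolution. It suffices to show that \((z^*)^2\leq v_\eta\), since
\(\eta\to0\) then gives \(z^*=z\).

Suppose instead that \((z^*)^2-v_\eta\) has a positive maximum \(t\), attained
at \(x\in\Om\). Then \(\zeta=\sqrt{v_\eta+t}\) touches \(z^*\) from above at \(x\),
and \(p=D\zeta(x)\) is a supergradient of \(z^*\) there. Write
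\(x=\sum t_ix_i\) and \(z^*(x)=\sum t_iz(x_i)\), with \(t_i>0\) and
\(\sum t_i=1\). The supporting plane of slope \(p\) touches \(z\) at every
\(x_i\). By Hopf's lemma \(z\) has infinite slope on \(\partial\Om\), so
\(x_i\in\Om\). Thus \(Dz(x_i)=p\) and \(A_i=-D^2z(x_i)\geq0\).

For \(\delta>0\) put \(R_i=(A_i+\delta I)^{-1}\) and \(R=\sum t_iR_i\). For small
\(\xi\),
\[
 \zeta(x+\xi)\geq z^*(x+\xi)\geq\sum t_i\,z(x_i+R_iR^{-1}\xi),
\]
with equality at \(\xi=0\). Therefore
\(-D^2\zeta(x)\leq\sum t_iR^{-1}R_iA_iR_iR^{-1}\leq R^{-1}\). By Step~1,
\begin{align*}
 \mathcal F_p\bigl(\zeta(x),-D^2\zeta(x)\bigr)
 &\leq\sum t_i\,\mathcal F_p\bigl(z(x_i),A_i+\delta I\bigr)\\
 &=\sum t_i\,\Gamma_p(z(x_i))+O(\delta)\leq\Gamma_p(\zeta(x))+O(\delta).
\end{align*}
As \(\delta\to0\), this contradicts the fact that \(\zeta^2\) is a strict
supersolution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL}
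O. Alvarez, J.-M. Lasry, and P.-L. Lions,
\emph{Convex viscosity solutions and state constraints},
J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{CC}
X. Cabr\'e and S. Chanillo,
\emph{Stable solutions of semilinear elliptic problems in convex domains},
Selecta Math. \textbf{4} (1998), 1--10.

\bibitem{ChowZhu}
T.-K. A. Chow and J. Zhu,
\emph{Convexity of entire graphical translators}, arXiv:2612.37086.

\bibitem{DDW}
J. D\'avila, M. del Pino, and J. Wei,
\emph{A Bernstein problem for translating solutions to the mean curvature
flow}, arXiv:2609.04675.

\bibitem{DLT}
H. Deng, H. Liu, and L. Tian,
\emph{Critical points of solutions for mean curvature equation in strictly
convex and nonconvex domains}, arXiv:1712.08431.

\bibitem{Giaquinta}
M. Giaquinta,
\emph{On the Dirichlet problem for surfaces of prescribed mean curvature},
Manuscripta Math. \textbf{12} (1974), 73--86.

\bibitem{GT}
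D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{Giusti}
E. Giusti,
\emph{Boundary value problems for non-parametric surfaces of prescribed
mean curvature}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{3} (1976), 501--548.

\bibitem{HNS}
F. Hamel, N. Nadirashvili, and Y. Sire,
\emph{Convexity of level sets for elliptic problems in convex domains or
convex rings: two counterexamples}, Amer. J. Math. \textbf{138} (2016),
499--527.

\bibitem{JianJu}
H.-Y. Jian and H.-J. Ju,
\emph{Existence of translating solutions to the flow by powers of mean
curvature on unbounded domains}, arXiv:1009.3115.

\bibitem{Kennington}
A. U. Kennington,
\emph{Power concavity and boundary value problems},
Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{LLMQ}
J. Li, Y. Liu, X.-N. Ma, and G. Qiu,
\emph{Nonconvex sublevel sets for the planar translating mean curvature
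equation}, arXiv:2608.06293.

\bibitem{Makar}
L. G. Makar-Limanov,
\emph{Solution of Dirichlet's problem for the equation \(\Delta u=-1\) in a
convex region}, Math. Notes \textbf{9} (1971), 52--53.

\bibitem{McCuan}
J. McCuan,
\emph{Isoperimetric flow and convexity of \(H\)-graphs}, arXiv:math/9804147.

\bibitem{Sakaguchi}
S. Sakaguchi,
\emph{Uniqueness of critical point of the solution to the prescribed
constant mean curvature equation over convex domain in \(\R^2\)},
in Recent Topics in Nonlinear PDE IV, North-Holland, 1989, 129--151.

\bibitem{Schulze}
F. Schulze,
\emph{Nonlinear evolution by mean curvature and isoperimetric
inequalities}, J. Differential Geom. \textbf{79} (2008), 197--241.

\bibitem{Wang2011}
X.-J. Wang,
\emph{Convex solutions to the mean curvature flow},
Ann. of Math. \textbf{173} (2011), 1185--1239.

\bibitem{Wang2014}
X.-J. Wang,
\emph{Counterexample to the convexity of level sets of solutions to the
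mean curvature equation}, J. Eur. Math. Soc. \textbf{16} (2014), 1173--1182.

\bibitem{Zhang}
Y. R.-Y. Zhang,
\emph{Strictly stable solutions in uniformly convex planar domains may have
nonconvex superlevel sets}, arXiv:2607.06031.

\bibitem{BlowUp}
\emph{On the number of blow-up points of extremal solutions in convex
domains}, preprint, arXiv:2612.26789.

\end{thebibliography}

\end{document}
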